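\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a nonlinear Hausdorff-Young inequality]
{A short proof of the uniform Hausdorff-Young inequality for the Cantor group model of the scattering transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 34L25; Secondary 42A38}

\begin{abstract}
Kova\v{c} \cite{K} proved that the $d$-adic Cantor group model of the Dirac
scattering transform satisfies Hausdorff-Young inequalities with a constant
independent of $1\leq p\leq 2$. We give a short proof of this theorem.
Its key step is a single product inequality for $\mathrm{SU}(1,1)$ matrices,
which holds for matrices of all sizes and is verified by multiplying out.
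\end{abstract}

\maketitle

\section{Introduction}

The Dirac scattering transform of a compactly supported integrable function $f$
is defined through the system
\begin{equation}\label{eqivp}
\frac{\partial G}{\partial x}
= G\begin{bmatrix} 0 & \overline{f(x)E(x,\xi)} \\ f(x)E(x,\xi) & 0 \end{bmatrix},
\qquad
G=\begin{bmatrix} a & \overline{b} \\ b & \overline{a} \end{bmatrix},
\end{equation}
where $E(x,\xi)=e^{2\pi i x\xi}$ and $G(x,\xi)$ is the identity matrix to the left
of the support of $f$. The solution satisfies $|a|^2-|b|^2=1$, that is, it stays in
the group $\mathrm{SU}(1,1)$. To the right of the support it depends only on $\xi$,
and this terminal value $G(\xi)$, with entries $a(\xi)$ and $b(\xi)$, is the transform of $f$.

The work of Christ and Kiselev \cite{CK1},\cite{CK2} gives the nonlinear
Hausdorff-Young inequality
\begin{equation}\label{eqhy}
\|(\ln|a|)^{1/2}\|_{\mathrm{L}^q}\leq C_p\,\|f\|_{\mathrm{L}^p},
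\qquad 1\leq p<2,\quad \tfrac1p+\tfrac1q=1.
\end{equation}
Muscalu, Tao, and Thiele \cite{MTT} asked whether $C_p$ can be kept bounded as $p\to2$.
They also introduced the model in which $E$ is the character function of a $d$-adic
Cantor group, and proved the case $p=2$ of (\ref{eqhy}) there.
Kova\v{c} \cite{K} established (\ref{eqhy}) in that model for all $1\leq p\leq2$,
with a constant depending only on $d$.
The Euclidean question has recently been settled by Suragan \cite{S}, through
a discrete inequality with constant $1$ on the circle. That inequality becomes
false when the circle is replaced by the $d$-th roots of unity (see Section \ref{secremark}),
and to our knowledge \cite{K} contains the only earlier proof for the Cantor group model.

The proof in \cite{K} iterates, over all scales, a \emph{swapping inequality} for
products of $d$ matrices. Most of the work goes into that inequality.
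The size of a matrix is measured by a function glued from $te^{-t}$ and a multiple of
$\sqrt{1+\operatorname{arsinh}t}$. Three cases are then treated separately, according to whether
none, one, or several of the matrices are large, and the first two cases take
seven auxiliary estimates.

\smallskip
Our purpose is to remove this analysis. We let the size function depend on $p$ and take
$$ \beta(t)=\big(\ln(1+(\kappa t)^p)\big)^{1/p}, $$
where $\kappa$ depends only on $d$. A sum of $p$-th powers of $\beta$ is then the
logarithm of a product. By concavity of the logarithm, the swapping inequality reduces
to a lower bound for that product, which we obtain by comparing coefficients.

The choice of $\beta$ is suggested by the case $d=p=2$ in \cite[Section 3]{MTT}, which is
handled by the function $\ln(|a|^2+|b|^2)=\ln(1+2|b|^2)$ and the arithmetic-geometric
mean inequality. For $d\geq3$ that paper also turns to a piecewise defined function.
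The iteration over scales and the separation of a matrix product into linear and
higher order terms come from \cite{MTT} as well. The use of Minkowski's inequality in the
iteration, and of the Hausdorff-Young inequality on $\mathbb{Z}/d\mathbb{Z}$ for the
linear terms, come from \cite{K}. We run the iteration on the tree of intervals, without
tiles; a similar tree iteration appears in \cite{CR}.
What is new is the function $\beta$ and Lemma \ref{lemproduct}.
No result of these papers is assumed.

\section{The subadditivity argument}

Let $d\geq2$ be an integer. Write each $x\in[0,\infty)$ as $x=\sum_{n\in\mathbb{Z}}x_nd^n$
with digits $x_n\in\{0,\ldots,d-1\}$, choosing the terminating expansion when there are two.
From now on $f\colon[0,\infty)\to\mathbb{C}$ is compactly supported and integrable,
and (\ref{eqivp}) is solved for $x,\xi\in[0,\infty)$, starting from the identity at $x=0$, with
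$$ E(x,\xi):=\exp\Big(\frac{2\pi i}{d}\sum_{n\in\mathbb{Z}}x_n\xi_{-1-n}\Big). $$
A \emph{$d$-adic interval} is an interval $I=[md^n,(m+1)d^n)$ with $m,n\in\mathbb{Z}$, $m\geq0$.
We write $G_I(\xi)$, $a_I(\xi)$, $b_I(\xi)$ for the terminal values associated with $f\mathbf{1}_I$.

Here is the main theorem of \cite{K}, with an explicit constant.

\begin{theorem}\label{thmmain}
If $1\leq p\leq2$ and $1/p+1/q=1$, then
$$ \|(\ln|a|)^{1/2}\|_{\mathrm{L}^q[0,\infty)}\leq 8d^3\,\|f\|_{\mathrm{L}^p[0,\infty)}. $$
\end{theorem}

In terms of entries, the system (\ref{eqivp}) reads
\begin{equation}\label{eqentries}
\partial_x a=\overline{b}\,fE,\qquad \partial_x b=\overline{a}\,fE.
\end{equation}
Gronwall's inequality gives $|a|+|b|\leq\exp\|f\|_{\mathrm{L}^1}$.
Since $|a|-|b|=(|a|+|b|)^{-1}$, it follows that
\begin{equation}\label{eqgronwall}
|a(\xi)|\leq\cosh\|f\|_{\mathrm{L}^1},\qquad |b(\xi)|\leq\sinh\|f\|_{\mathrm{L}^1}.
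\end{equation}
The first bound settles the case $p=1$, because $\ln\cosh t\leq t^2/2$.
We therefore fix $1<p\leq2$ and its conjugate exponent $q$, and put
$$ \kappa:=4d^3,\qquad \beta(t):=\big(\ln(1+(\kappa t)^p)\big)^{1/p}\quad\textrm{for }t\geq0. $$
The following two properties of $\beta$ are proved in Section \ref{secswap}.

\begin{proposition}\label{propmain}
If $|a|^2-|b|^2=1$, then
\begin{equation}\label{eqcompare}
(\ln|a|)^{1/2}\leq\beta(|b|)\leq\kappa|b|.
\end{equation}
If $|a_j|^2-|b_j|^2=1$ for $j=0,\ldots,d-1$, and
\begin{equation}\label{eqmatrices}
\begin{bmatrix} A_k & \overline{B_k} \\ B_k & \overline{A_k} \end{bmatrix}
=\prod_{j=0}^{d-1}
\begin{bmatrix} a_j & \overline{b_j}\,e^{-2\pi ijk/d} \\ b_j\,e^{2\pi ijk/d} & \overline{a_j} \end{bmatrix},
\qquad k=0,\ldots,d-1,
\end{equation}
with $j$ increasing from left to right, then
\begin{equation}\label{eqswap}
\Big(\frac1d\sum_{k=0}^{d-1}\beta(|B_k|)^q\Big)^{p/q}\leq\sum_{j=0}^{d-1}\beta(|b_j|)^p.
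\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain} from Proposition \ref{propmain}]
Let $N$ be a positive integer so large that $f$ is supported in $\Omega:=[0,d^N)$ and
$\int_I|f|\leq1$ whenever $|I|=d^{-N}$. For a $d$-adic interval $I$ define
$$ \mathcal{B}(I):=\Big(\int_\Omega\beta(|b_I(\xi)|)^q\,d\xi\Big)^{p/q}. $$

Suppose that $|I|=d^{n+1}$ with $n\geq-N$, and let $I_0,\ldots,I_{d-1}$ be its $d$-adic
subintervals of length $d^n$, listed from left to right. We claim that
\begin{equation}\label{eqsubadd}
\mathcal{B}(I)\leq\mathcal{B}(I_0)+\cdots+\mathcal{B}(I_{d-1}).
\end{equation}
Let $\tau_k\xi$ be obtained from $\xi$ by adding $k$, modulo $d$, to the single digit $\xi_{-1-n}$.
The map $\tau_k$ permutes the $d$-adic subintervals of $\Omega$ of length $d^{-1-n}$ by
translations, so it preserves Lebesgue measure on $\Omega$.
For $x\in I_j$ we have $x_n=j$, and hence $E(x,\tau_k\xi)=e^{2\pi ijk/d}E(x,\xi)$.
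By (\ref{eqentries}) and uniqueness of solutions,
$$ a_{I_j}(\tau_k\xi)=a_{I_j}(\xi),\qquad b_{I_j}(\tau_k\xi)=e^{2\pi ijk/d}\,b_{I_j}(\xi). $$
Solving (\ref{eqivp}) on one subinterval after another gives $G_I=G_{I_0}\cdots G_{I_{d-1}}$.
Thus (\ref{eqmatrices}) holds with $a_j=a_{I_j}(\xi)$, $b_j=b_{I_j}(\xi)$, and
$B_k=b_I(\tau_k\xi)$. Now (\ref{eqswap}) yields
$$ \mathcal{B}(I)^{q/p}
=\int_\Omega\frac1d\sum_{k=0}^{d-1}\beta(|b_I(\tau_k\xi)|)^q\,d\xi
\leq\int_\Omega\Big(\sum_{j=0}^{d-1}\beta(|b_{I_j}(\xi)|)^p\Big)^{q/p}d\xi, $$
and (\ref{eqsubadd}) follows from the triangle inequality in $\mathrm{L}^{q/p}(\Omega)$.

If $|I|=d^{-N}$, then (\ref{eqcompare}), (\ref{eqgronwall}), the bound $\sinh t\leq2t$ on $[0,1]$,
and H\"{o}lder's inequality give
$$ \beta(|b_I(\xi)|)\leq2\kappa\|f\|_{\mathrm{L}^1(I)}\leq2\kappa\,d^{-N/q}\|f\|_{\mathrm{L}^p(I)}. $$
Hence $\mathcal{B}(I)\leq(2\kappa)^p\int_I|f|^p$ for these intervals. By (\ref{eqsubadd}) and induction,
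the same is true for all longer $d$-adic intervals. Taking $I=\Omega$, for which $b_I=b$,
and letting $N\to\infty$, we obtain
\begin{equation}\label{eqstrong}
\|\beta(|b|)\|_{\mathrm{L}^q[0,\infty)}\leq2\kappa\,\|f\|_{\mathrm{L}^p[0,\infty)}.
\end{equation}
The lower bound in (\ref{eqcompare}) completes the proof.
\end{proof}

\section{The swapping inequality}\label{secswap}

It remains to prove Proposition \ref{propmain}. For a $d$-tuple $Z$ indexed by $k$ and for
$s\geq1$ we write $\|Z\|_s:=(\frac1d\sum_{k}|Z_k|^s)^{1/s}$.
We need the classical Hausdorff-Young inequality on $\mathbb{Z}/d\mathbb{Z}$ (see \cite{F}):
\begin{equation}\label{eqlinear}
\textrm{if}\quad Z_k=\sum_{j=0}^{d-1}z_je^{2\pi ijk/d},\quad\textrm{then}\quad
\|Z\|_q\leq\Big(\sum_{j=0}^{d-1}|z_j|^p\Big)^{1/p}.
\end{equation}
It is obtained by Riesz-Thorin interpolation between the triangle inequality and
Parseval's identity. The next lemma is its counterpart for matrix products.

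\begin{lemma}\label{lemproduct}
For the matrices in \textup{(\ref{eqmatrices})} we have
$$ 1+(\kappa\|B\|_q)^p\leq\prod_{j=0}^{d-1}\big(1+(\kappa|b_j|)^p\big). $$
\end{lemma}

\begin{proof}
Put
$$ r_j:=\frac{|b_j|}{|a_j|}<1,\qquad P:=\prod_j|a_j|,\qquad R:=\Big(\sum_jr_j^p\Big)^{1/p}, $$
and let $\rho_1\geq\cdots\geq\rho_d$ be the numbers $r_j$ in decreasing order.

Multiplying out (\ref{eqmatrices}) expresses $B_k$ as a sum with one term for each set
$S\subseteq\{0,\ldots,d-1\}$ of odd size, namely the set of factors that contribute an
off-diagonal entry. This term has modulus $P\prod_{j\in S}r_j$.
For $S=\{j\}$ it equals
$$ \overline{a_0\cdots a_{j-1}}\;b_j\,a_{j+1}\cdots a_{d-1}\,e^{2\pi ijk/d}, $$
so by (\ref{eqlinear}) the singletons together contribute at most $PR$ to $\|B\|_q$.
For $m\geq1$ there are at most $d^{2m+1}\leq d^{3m}$ sets of size $2m+1$, and each of their terms has modulus at most
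$$ P\rho_1\rho_2\cdots\rho_{2m+1}\leq PR\,\rho_2^2\rho_4^2\cdots\rho_{2m}^2. $$
The triangle inequality therefore gives
$$ \|B\|_q\leq PR\Big(1+\sum_{1\leq m<d/2}d^{3m}\rho_2^2\rho_4^2\cdots\rho_{2m}^2\Big)
\leq PR\prod_{l=2}^{d}(1+d^3\rho_l^2). $$
The last product omits the largest ratio $\rho_1$, so it is at most
$\prod_{l\neq j}(1+d^3r_l^2)$ for every $j$.
Taking $p$-th powers and using $(PR)^p=\sum_j|b_j|^p\prod_{l\neq j}|a_l|^p$, we get
\begin{equation}\label{eqexpanded}
\|B\|_q^p\leq\sum_j|b_j|^p\prod_{l\neq j}|a_l|^p(1+d^3r_l^2)^p.
\end{equation}

Write $t_l:=(\kappa|b_l|)^p$. Since $r_l<1$ and $1+d^3\leq\kappa/2$,
$$ |a_l|^2(1+d^3r_l^2)^2=1+(1+2d^3+d^6r_l^2)|b_l|^2\leq1+(\kappa|b_l|/2)^2. $$
As $1\leq p\leq2$, the function $s\mapsto s^{p/2}$ is subadditive and $2^{-p}\leq1/2$.
Hence $|a_l|^p(1+d^3r_l^2)^p\leq1+t_l/2$, and (\ref{eqexpanded}) implies
$$ (\kappa\|B\|_q)^p\leq\sum_jt_j\prod_{l\neq j}\Big(1+\frac{t_l}{2}\Big)
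=\sum_{S\neq\emptyset}\frac{|S|}{2^{|S|-1}}\prod_{j\in S}t_j
\leq\prod_j(1+t_j)-1. $$
Here $S$ runs over all nonempty subsets of $\{0,\ldots,d-1\}$, and the last step uses $|S|\leq2^{|S|-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmain}]
Put $Y_k:=(\kappa|B_k|)^p$ and $y:=\|Y\|_{q/p}=(\kappa\|B\|_q)^p$.
The concave function $\ln(1+s)$ lies below its tangent line $\lambda+\mu s$ at $s=y$, and
$\lambda,\mu\geq0$. Since $q/p\geq1$, the left hand side of (\ref{eqswap}) is
$$ \|\ln(1+Y)\|_{q/p}\leq\|\lambda+\mu Y\|_{q/p}\leq\lambda+\mu y=\ln(1+y). $$
By Lemma \ref{lemproduct} this is at most $\sum_j\beta(|b_j|)^p$, which proves (\ref{eqswap}).

The upper bound in (\ref{eqcompare}) is the inequality $\ln(1+s)\leq s$.
For the lower bound, note that $\ln(1+2s)\geq s$ on $[0,1]$. If $|b|\leq1$, this gives
$\beta(|b|)^2\geq|b|^2\geq\ln|a|$. If $|b|>1$, then
$\beta(|b|)^p\geq\ln(1+2|b|)\geq\max\{1,\ln|a|\}$, and so
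$\beta(|b|)^2\geq\beta(|b|)^p\geq\ln|a|$.
\end{proof}

\section{Closing remarks}\label{secremark}

The argument gives slightly more than \cite{K}. The constant is of order $d^3$ instead of $d^5$.
Moreover, $\beta(|b|)$ is comparable to $(\ln|a|)^{1/p}$ for large $|b|$, so for $p<2$
the estimate (\ref{eqstrong}) controls large values of the transform better than
Theorem \ref{thmmain} does.

One cannot use $(\ln|a|)^{1/2}$ itself in place of $\beta(|b|)$ in (\ref{eqswap}), as was already observed
in \cite[Section 3]{MTT}. For $d=p=2$, $a_0=a_1=\sqrt2$, $b_0=1$, and $b_1=i$ we have
$|A_0|^2=|A_1|^2=5$, whereas $|a_0a_1|^2=4$.
Thus the inequality of \cite{S}, which averages over the whole circle, does not
remain valid for averages over roots of unity.

We do not settle the question, raised in \cite{K}, of whether the constant in
Theorem \ref{thmmain} can be independent of $d$.
In Lemma \ref{lemproduct} some growth of $\kappa$ is unavoidable.
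Indeed, take $p=2$, $a_j=\cosh(d^{-1/2})$, and $b_j=\sinh(d^{-1/2})$, so that $B_0=\sinh\sqrt d$.
For fixed $\kappa>0$ the left hand side of the lemma is then at least
$\kappa^2d^{-1}\sinh^2\sqrt d$, which is unbounded in $d$, while the right hand side is at most $e^{2\kappa^2}$.

\end{document}
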